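\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand\m{\mathrm{m}}
\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Polynomial patterns without concatenation]{Polynomial patterns in the primes without concatenation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B30, 11N32}

\begin{abstract}
We give a short proof of the asymptotic formula of Tao and Ziegler for prime patterns $n+P_1(\vec m),\dots,n+P_k(\vec m)$, where the $P_i$ are integer polynomials of degree at most $d$ in any number of variables whose pairwise differences have degree exactly $d$. The error term saves any power of the logarithm.

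Like Matthiesen, Ter\"av\"ainen and Wang, who treated one variable, we start from Leng's bound for the Gowers norms of the primes. The simplification is that no concatenation theorem is proved or quoted. Instead, we restrict the van der Corput shifts in PET induction to small multiples of $d$ prescribed integers $h_1,\dots,h_d$. This turns the polynomial pattern into a linear pattern in the product $h_1\cdots h_d$, and there are enough such products for the linear generalized von Neumann inequality to finish the argument.
\end{abstract}

\maketitle

\section{Introduction}

Two extensions of the Green--Tao theorem \cite{gt-primes} form the background to this paper. Tao and Ziegler \cite{tz-prog} proved that the primes contain polynomial progressions $n+P_1(m),\dots,n+P_k(m)$ whenever the $P_i$ vanish at the origin. Green, Tao and Ziegler \cite{gt-linear}, \cite{gt-mobius}, \cite{gtz} found the asymptotic number of linear patterns of finite complexity in the primes. In 2016, Tao and Ziegler \cite{tz} obtained such an asymptotic for a large class of polynomial patterns.

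To state it, let $\Lambda$ be the von Mangoldt function, extended by zero to the non-positive integers. For a prime $p$ put $\Lambda_p(n) \coloneqq \frac{p}{p-1}1_{p\nmid n}$. Write $[N]$ for the set of natural numbers up to $N$, and $\E$ for the average over a finite set.

\begin{theorem}[Tao--Ziegler]\label{main}
Let $d,r,k$ be natural numbers. Suppose that $P_1,\dots,P_k\in\Z[\m_1,\dots,\m_r]$ have degree at most $d$, and that $\deg(P_i-P_j)=d$ whenever $i\neq j$. There is a function $\eta(N)\to0$ such that, if $N\to\infty$ with $M\geq\eta(N)N^{1/d}$ and $M=o(N^{1/d})$, then
$$ \E_{n\in[N]}\E_{\vec m\in[M]^r}\prod_{i=1}^k\Lambda(n+P_i(\vec m))=\prod_p\beta_p+o(1), $$
where
$$ \beta_p\coloneqq\E_{n\in\Z/p\Z}\E_{\vec m\in(\Z/p\Z)^r}\prod_{i=1}^k\Lambda_p(n+P_i(\vec m)). $$
\end{theorem}

The proof in \cite{tz} uses Bergelson's PET induction \cite{bergelson} to bound the error by an average of local box norms. It then passes to a global Gowers norm by means of the concatenation theorem of \cite{tz-concat} and an equidistribution argument. Since $\Lambda$ is unbounded, it also needs a pseudorandom majorant, a dense model theorem and densification.

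The shortest later route that we know of is due to Matthiesen, Ter\"av\"ainen and Wang \cite{mtw}, who proved a version for $r=1$ and $N=M^d$ saving any power of $\log N$. They use a theorem of Leng \cite{leng}, resting on the inverse theorem of Leng, Sah and Sawhney \cite{lss}, by which $\Lambda$ is extremely close to a model function in the Gowers norms. One can then divide $\Lambda$ by $\log N$ and treat it as bounded, so that transference is unnecessary. In exchange, the passage from polynomial averages to Gowers norms must be made with good bounds. For this they quote Peluse \cite[Theorem 6.1]{peluse}, whose proof combines PET induction with a quantitative concatenation theorem; see also \cite{pp}, \cite{kkl}.

We keep the outline of \cite{mtw} and its input on the primes, but dispense with concatenation. The argument applies to every $r$, and gives the following stronger form of Theorem \ref{main}, whose lower bound on $M$ was anticipated in \cite{tz}.

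\begin{theorem}[Quantitative form]\label{quant}
Let $P_1,\dots,P_k$ be as in Theorem \ref{main}, let $A>0$, and let $N\geq3$ and $M$ be natural numbers with $N\log^{-A}N\leq M^d\leq N$. Then
\begin{equation}\label{asymp}
\E_{n\in[N]}\E_{\vec m\in[M]^r}\prod_{i=1}^k\Lambda(n+P_i(\vec m))=\beta_\infty\prod_p\beta_p+O_A(\log^{-A}N),
\end{equation}
where $\beta_\infty\coloneqq|\Omega|/(NM^r)$ and
$$ \Omega\coloneqq\{(n,\vec m)\in[N]\times[M]^r: n+P_i(\vec m)>0\text{ for all }i\}. $$
\end{theorem}

The implied constant is ineffective. Since $P_i(\vec m)=O(M^d)$ on $[M]^r$, we have $\beta_\infty=1-O(M^d/N)$. Theorem \ref{main} therefore follows, with $\eta(N)=1/\log N$, on taking $A=d+1$ and replacing $N,M$ by their integer parts.

The main step is the next inequality, which we prove from scratch. The Gowers norms are recalled in Section \ref{notation-sec}.

\begin{theorem}[Generalized von Neumann inequality]\label{gvn}
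Suppose that $P_1,\dots,P_k\in\Z[\m_1,\dots,\m_r]$ have degree at most $d$, where $d\geq1$, and that $\deg(P_i-P_1)=d$ for $2\leq i\leq k$. There are integers $s,C\geq2$, depending only on $d,k$, with the following property. If $K,N,M,H$ are natural numbers with $2H^3\leq M\leq N^{1/d}$, and $f_1,\dots,f_k\colon\Z\to[-1,1]$ are supported on $[KN]$, then
$$ \left|\E_{n\in[N]}\E_{\vec m\in[M]^r}\prod_{i=1}^k f_i(n+P_i(\vec m))\right|^C\ll_K\frac1H+H^C\,\frac{N\log^dN}{M^d}\,\|f_1\|_{U^s[KN]}. $$
\end{theorem}

For $r=1$, the concatenation arguments of \cite{peluse}, \cite{kkl} give estimates of this kind without the factor $\log^dN$. That factor is harmless for our application, and accepting it is what makes a short proof possible.

The method is easiest to see for the average of $f(x)g(x+m^2)$. Fix integers $h_1,h_2$ somewhat smaller than $M$. Apply van der Corput's inequality twice, first with shifts that are small multiples of $h_1$ and then with small multiples of $h_2$. If the original average is large, then so are the averages of
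$$ f(x)f(x+2th_1m-t^2h_1^2)\qquad\text{and}\qquad f(x)f(x+2tt'h_1h_2) $$
for some small $t,t'\geq1$. This much is Weyl differencing. A longer pattern needs many more than $d$ differencing steps. If their shifts vary independently, one arrives at a large family of unrelated directions, and it is these that concatenation has to combine.

We arrange the steps in $d$ rounds, each lowering the degree of the whole pattern by one, and use only small multiples of a single integer $h_j$ throughout round $j$. The outcome is a large correlation
$$ \E_x f(x)f(x+c_1n)\cdots f(x+c_\ell n),\qquad n=h_1\cdots h_d, $$
with small positive integers $c_1,\dots,c_\ell$. This holds for every choice of the $h_j$. By Chebyshev's bound, their products make up a proportion at least $\log^{-O(1)}N$ of $[N]$ in our application. We can thus afford to sum the absolute value of the correlation over all $n$, and what remains is a linear problem.

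Van der Corput shifts from a short interval were used in \cite{tz-prog} and \cite{prendiville}, where they lead to local Gowers norms. What we believe to be new is the dilation of these shifts round by round, and the use of the products $h_1\cdots h_d$ to reach a global norm.

Sections \ref{linear-sec} and \ref{gvn-sec} prove Theorem \ref{gvn}. Section \ref{primes-sec} deduces Theorem \ref{quant}, using an elementary sieve computation given in Appendix \ref{sieve-app}. The only deep result that we quote is the Gowers uniformity of the primes, Theorem \ref{uniform}. It is stronger than the qualitative uniformity used in \cite{tz}, it comes from the sources already used in \cite{mtw}, and it concerns linear patterns only.

\subsection{Notation}\label{notation-sec}

Both $X\ll Y$ and $X=O(Y)$ mean that $|X|$ is at most a constant times $Y$. The constant may depend on any parameters shown as subscripts. Outside Section \ref{linear-sec}, it may also depend on $d,r,k,P_1,\dots,P_k$. A function is \emph{$1$-bounded} if it takes values in $[-1,1]$. The zero polynomial has degree $-\infty$, and $h[H]$ denotes $\{h,2h,\dots,Hh\}$.

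For a real function $f$ on $G=\Z/N'\Z$, the Gowers norms \cite{gowers} are given by
$$ \|f\|_{U^s(G)}^{2^s}\coloneqq\E_{x\in G}\E_{\vec y\in G^s}\prod_{\omega\in\{0,1\}^s}f(x+\omega\cdot\vec y). $$
They are non-decreasing in $s$. For $f\colon\Z\to\R$ and $X\in\N$, embed $[X]$ in $G$ with $N'>2X$ and put
$$ \|f\|_{U^s[X]}\coloneqq\|f1_{[X]}\|_{U^s(G)}/\|1_{[X]}\|_{U^s(G)}. $$
This ratio does not depend on $N'$ (see \cite[Appendix B]{gt-linear}), and it is at least $\|f1_{[X]}\|_{U^s(G)}$.

\section{Controlling polynomial averages by linear correlations}\label{linear-sec}

In this section $N',L,H$ are arbitrary natural numbers and $G\coloneqq\Z/N'\Z$. A \emph{step} is an integer $h$ with $|h|\leq L/H^2$. For a function $F$ of $(x,m)\in G\times\Z$ we write
$$ \langle F\rangle\coloneqq\E_{x\in G}\E_{m\in[L]}F(x,m). $$

For $R\in\Z[\m]$ and $u\in\Z$, define
$$ \sigma_{R,u}(x,m)\coloneqq(x+R(m)-R(m+u),\,m+u),\qquad \Delta_{R,u}F\coloneqq F\cdot(F\circ\sigma_{R,u}). $$
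The map $\sigma_{R,u}$ leaves $x+R(m)$ unchanged, and $\sigma_{R,u}\circ\sigma_{R,u'}=\sigma_{R,u+u'}$. For $1$-bounded $F$, translation invariance in $x$ gives
\begin{equation}\label{invariant}
|\langle F\circ\sigma_{R,u}\rangle-\langle F\rangle|\leq2|u|/L.
\end{equation}
The operator $\Delta_{R,u}$ is multiplicative. For $g\colon G\to\R$ and $Q\in\Z[\m]$, it sends the function $g(x+Q(m))$ to $g(x+Q(m))\,g(x+Q^*(m))$, where
\begin{equation}\label{star}
Q^*(\m)-Q(\m)=(Q-R)(\m+u)-(Q-R)(\m).
\end{equation}

\begin{lemma}[Van der Corput inequality]\label{vdc}
Let $F\colon G\times\Z\to\R$ and $g\colon G\to\R$ be $1$-bounded, let $R\in\Z[\m]$, and let $h$ be a step. Then for some $u\in h[H]$,
$$ |\langle F(x,m)\,g(x+R(m))\rangle|^2\ll|\langle\Delta_{R,u}F\rangle|+1/H. $$
\end{lemma}

\begin{proof}
Put $F_t\coloneqq F\circ\sigma_{R,th}$. By \eqref{invariant}, the average on the left equals
$$ \langle g(x+R(m))\,\E_{t\in[H]}F_t\rangle+O(1/H). $$
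By the Cauchy--Schwarz inequality, its square is at most $\E_{t,t'\in[H]}\langle F_tF_{t'}\rangle+O(1/H)$. The terms with $t=t'$ contribute at most $1/H$. For $t<t'$ we have $F_tF_{t'}=(\Delta_{R,(t'-t)h}F)\circ\sigma_{R,th}$, so that $\langle F_tF_{t'}\rangle=\langle\Delta_{R,(t'-t)h}F\rangle+O(1/H)$ by \eqref{invariant}. Now choose $u\in h[H]$ to maximize $|\langle\Delta_{R,u}F\rangle|$.
\end{proof}

The remaining statements of this section involve two integers $d,k$. For $a,b\in[-1,1]$ we write
$$ a\preceq b\qquad\text{if}\qquad|a|^C\leq C(|b|+1/H) $$
for a natural number $C$ depending only on $d,k$. The inequality persists when $C$ is increased. A chain of $O_{d,k}(1)$ such relations implies the same relation between its ends, with a larger $C$.

The next lemma is a form of PET induction \cite{bergelson}. Because the function $F$ is arbitrary, it can absorb whichever factors we are not yet ready to remove, and so the usual weight vectors are not needed.

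\begin{lemma}[Elimination]\label{elim}
Let $d,k\geq0$, and let $Q_1,\dots,Q_k\in\Z[\m]$ have pairwise differences of degree at most $d$. Let $h_1,\dots,h_k$ be steps, and let $F\colon G\times\Z\to\R$ and $g_1,\dots,g_k\colon G\to\R$ be $1$-bounded. Then
\begin{equation}\label{elim-eq}
\Big\langle F(x,m)\prod_{i=1}^kg_i(x+Q_i(m))\Big\rangle\preceq\langle\Delta_{R_D,u_D}\cdots\Delta_{R_1,u_1}F\rangle
\end{equation}
for some $D=O_{d,k}(1)$ and some pairs $(R_j,u_j)\in\Z[\m]\times\Z$, each of which satisfies
\begin{equation}\label{type}
\deg(R_j-Q_i)<d\quad\text{and}\quad u_j\in h_i[H]\qquad\text{for some }i=i(j).
\end{equation}
\end{lemma}

\begin{proof}
If $k=0$, take $D=0$. We induct on $d$. When $d=0$, the product over $i$ is a $1$-bounded function of $x+Q_1(m)$, and Lemma \ref{vdc} applies with $R=Q_1$.

Let $d\geq1$. Call two polynomials \emph{equivalent} if their difference has degree less than $d$. We use a second induction, for all $k$ at once, on the number $e$ of equivalence classes represented by the $Q_i$. Since $e\leq k$, constants may depend on $e$. The case $e=0$ is the case $k=0$, so assume $e\geq1$.

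Let $I$ be the set of $i$ for which $Q_i$ is equivalent to $Q_1$, and put
$$ E(x,m)\coloneqq\prod_{i\notin I}g_i(x+Q_i(m)). $$
The $Q_i$ with $i\in I$ have differences of degree at most $d-1$. Apply the case $d-1$ of the lemma to them, with $FE$ in place of $F$. We obtain a composition $\Delta$ of $D'=O_{d,k}(1)$ operators $\Delta_{R_j,u_j}$, all satisfying \eqref{type}, such that the left-hand side of \eqref{elim-eq} is $\preceq\langle\Delta F\cdot\Delta E\rangle$.

If $Q$ is equivalent to one of $Q_1,\dots,Q_k$, then $\deg(Q-R_j)\leq d$, and \eqref{star} shows that $Q^*$ is equivalent to $Q$. It follows that $\Delta E$ is a product of at most $2^{D'}k$ factors $g_i(x+Q(m))$, in each of which $i\notin I$ and $Q$ is equivalent to $Q_i$. Assign the step $h_i$ to such a factor. These polynomials $Q$ have differences of degree at most $d$ and represent only $e-1$ classes. The second induction hypothesis, with $\Delta F$ in place of $F$, therefore removes $\Delta E$ by $O_{d,k}(1)$ further operators. They too satisfy \eqref{type}, since equivalence is transitive.
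\end{proof}

Taking $F$ to be a function of $x$ alone gives one of the rounds described in the introduction. Only the leading coefficients have to be followed.

\begin{lemma}[Degree reduction]\label{round}
Let $d,q,B\in\N$ and $k\geq0$. Let $Q_1,\dots,Q_k\in\Z[\m]$ have degree exactly $d$ and leading coefficients $qa_1,\dots,qa_k$, where the $a_i$ are integers with $1\leq|a_i|\leq B$. Let $f,g_1,\dots,g_k\colon G\to\R$ be $1$-bounded, and let $h$ be a positive step. Then
$$ \Big\langle f(x)\prod_{i=1}^kg_i(x+Q_i(m))\Big\rangle\preceq\Big\langle f(x)\prod_{i=1}^{k'}f(x+Q'_i(m))\Big\rangle, $$
where $k'=O_{d,k}(1)$, and each $Q'_i\in\Z[\m]$ has degree exactly $d-1$ and leading coefficient $qha'_i$ for an integer $a'_i$ with $1\leq a'_i\ll_{d,k}BH$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{elim} with $F(x,m)\coloneqq f(x)$ and $h_i\coloneqq-\sgn(a_i)h$. By \eqref{type}, for each $j$ there are $i\in[k]$ and $t\in[H]$ such that $R_j$ has leading term $qa_i\m^d$ and $u_j=-\sgn(a_i)th$. Suppose that $\Delta_{R_j,u_j}$ is applied to a factor $f(x+Q(m))$ with $\deg Q<d$. By \eqref{star}, the polynomial $Q^*-Q$ then has leading term
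$$ -dqa_iu_j\,\m^{d-1}=qhb_j\,\m^{d-1},\qquad\text{where }b_j\coloneqq d|a_i|t\in[dBH]. $$
This term does not depend on $Q$. Hence
$$ \Delta_{R_D,u_D}\cdots\Delta_{R_1,u_1}F(x,m)=\prod_{\omega\in\{0,1\}^D}f(x+Q'_\omega(m)), $$
where $Q'_{(0,\dots,0)}=0$, every $Q'_\omega$ has degree at most $d-1$, and its $\m^{d-1}$ coefficient is $qh\sum_j\omega_jb_j$. The $b_j$ are positive, so for $\omega\neq(0,\dots,0)$ the sum lies between $1$ and $DdBH$.
\end{proof}

\begin{proposition}[Linearization]\label{linearize}
Let $d,k,B\in\N$, and let $Q_1,\dots,Q_k\in\Z[\m]$ have degree exactly $d$ and leading coefficients of magnitude at most $B$. Let $f,g_1,\dots,g_k\colon G\to\R$ be $1$-bounded. If $n=h_1\cdots h_d$ is a product of $d$ positive steps, then
$$ \Big\langle f(x)\prod_{i=1}^kg_i(x+Q_i(m))\Big\rangle\preceq\E_{x\in G}f(x)\prod_{j=1}^\ell f(x+c_jn) $$
for some $\ell=O_{d,k}(1)$ and some integers $c_j$ with $1\leq c_j\ll_{d,k}BH^d$.
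\end{proposition}

\begin{proof}
Apply Lemma \ref{round} $d$ times, taking $q=h_1\cdots h_{j-1}$ and $h=h_j$ the $j$th time. After $j$ applications there are $O_{d,k}(1)$ polynomials. They have degree exactly $d-j$, and each leading coefficient is $h_1\cdots h_j$ times a positive integer of size $O_{d,k}(BH^j)$. For $j=d$ they are the constants $c_1n,\dots,c_\ell n$.
\end{proof}

\section{A generalized von Neumann inequality}\label{gvn-sec}

We need the following case of the linear generalized von Neumann inequality of \cite{gowers}, \cite{gt-linear}, and include its standard proof.

\begin{lemma}[Linear patterns]\label{linear}
Let $N'$ be prime, let $f$ be a $1$-bounded function on $G=\Z/N'\Z$, and let $c_1,\dots,c_\ell\in G$ be non-zero, not necessarily distinct. Then
$$ \E_{n\in G}\Big|\E_{x\in G}f(x)\prod_{j=1}^\ell f(x+c_jn)\Big|\leq\|f\|_{U^{\ell+1}(G)}. $$
\end{lemma}

\begin{proof}
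For $\ell=0$ the two sides are equal, so let $\ell\geq1$. Replace the absolute value by a sign $\theta(n)$, and substitute
$$ x=y_0+y_1+\dots+y_\ell,\qquad n=-(y_1/c_1+\dots+y_\ell/c_\ell). $$
This linear map from $G^{\ell+1}$ to $G^2$ is surjective, so it preserves averages. The factor $\theta(n)$ is independent of $y_0$, and $f(x+c_jn)$ is independent of $y_j$. One application of the Cauchy--Schwarz inequality for each of $y_0,\dots,y_\ell$ removes these factors. It bounds the $2^{\ell+1}$th power of the left-hand side by
$$ \E_{\vec y^{(0)},\vec y^{(1)}\in G^{\ell+1}}\prod_{\omega\in\{0,1\}^{\ell+1}}f\big(y_0^{(\omega_0)}+\dots+y_\ell^{(\omega_\ell)}\big), $$
which is $\|f\|_{U^{\ell+1}(G)}^{2^{\ell+1}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gvn}]
Let $T$ be the average to be estimated. Let $K'$ be sufficiently large in terms of $K$ and the $P_i$, choose a prime $N'$ between $K'N$ and $2K'N$, and put $G\coloneqq\Z/N'\Z$. The supports of the $f_i$ and the arguments $n+P_i(\vec m)$ occurring in $T$ all lie in $(-N'/2,N'/2)$. We may therefore extend the $f_i$ periodically from this interval without changing $T$, and regard them as functions on $G$. Set
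$$ Y\coloneqq\lfloor M/H^3\rfloor\geq2,\qquad L\coloneqq YH^2\leq M/H. $$

We first restrict $\vec m$ to a line. Fix $\vec v\in\Z^r$ at which the degree $d$ parts of $P_2-P_1,\dots,P_k-P_1$ take non-zero values $a_2,\dots,a_k$. Such a vector exists because the product of these forms is a non-zero polynomial. For $m\in[L]$, translating $\vec m$ by $m\vec v$ changes $T$ by $O(1/H)$. Average over $m$ and apply the pigeonhole principle. We find $\vec m_0\in[M]^r$ such that, with $p_i(\m)\coloneqq P_i(\vec m_0+\m\vec v)$,
$$ |T|\leq\Big|\E_{m\in[L]}\frac1N\sum_{x\in p_1(m)+[N]}f_1(x)\prod_{i=2}^kf_i(x+Q_i(m))\Big|+O(1/H). $$
Here $Q_i\coloneqq p_i-p_1$, for $i\geq2$, has degree $d$ and leading coefficient $a_i$.

Next we turn the range of $x$ into one more factor of the same kind. For $m\in[L]$, both $p_1(m)-p_1(0)$ and $m^d$ are $O(LM^{d-1})=O(N/H)$. At a further cost of $O(1/H)$, we may thus sum $x$ over $p_1(0)-m^d+[N]$ instead. Put $Q_1\coloneqq\m^d$, let $g_1$ be the indicator function of the image of $p_1(0)+[N]$ in $G$, and let $g_i\coloneqq f_i$ for $i\geq2$. As $N'\ll_KN$, we obtain
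\begin{equation}\label{tt}
|T|\ll_K|T'|+1/H,\qquad\text{where }T'\coloneqq\Big\langle f_1(x)\prod_{i=1}^kg_i(x+Q_i(m))\Big\rangle.
\end{equation}

Now consider the set of products
$$ \mathcal N\coloneqq\{h_1\cdots h_d:h_1,\dots,h_d\in[Y]\}. $$
It lies in $[N]$, so it embeds in $G$. Counting only products of primes, we see from unique factorization and Chebyshev's bound that
\begin{equation}\label{table}
|\mathcal N|\geq\frac{\pi(Y)^d}{d!}\gg\frac{M^d}{H^{3d}\log^dN}.
\end{equation}
Proposition \ref{linearize} applies to $T'$ with $B=O(1)$. It provides integers $C_0,s\geq2$, depending only on $d,k$, such that for every $n\in\mathcal N$,
$$ |T'|^{C_0}\ll\frac1H+\sum_{(c_1,\dots,c_\ell)}\Big|\E_{x\in G}f_1(x)\prod_{j=1}^\ell f_1(x+c_jn)\Big|. $$
The sum is over all tuples of length $\ell<s$ with entries in $[C_1H^d]$, where $C_1=O(1)$ does not depend on $K'$. There are $O(H^{ds})$ such tuples. Since $H^d\leq N$, their entries are non-zero in $G$ once $K'>C_1$.

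Average this inequality over $n\in\mathcal N$, extend the sum over $n$ to all of $G$ by positivity, and apply Lemma \ref{linear}. The result is
$$ |T'|^{C_0}\ll\frac1H+H^{ds}\frac{N'}{|\mathcal N|}\|f_1\|_{U^s(G)}. $$
Since $\|f_1\|_{U^s(G)}\leq\|f_1\|_{U^s[KN]}$ and $|T|\leq1$, the theorem follows from \eqref{tt} and \eqref{table}, with $C\coloneqq\max(C_0,d(s+3))$.
\end{proof}

\section{Comparison with the Cram\'er model}\label{primes-sec}

For a large natural number $X$, define
\begin{equation}\label{model}
z\coloneqq\exp(\log^{1/10}X),\qquad\Lambda^\sharp(n)\coloneqq\prod_{p<z}\Lambda_p(n).
\end{equation}
By Mertens' theorem, $0\leq\Lambda^\sharp\ll\log X$. The following is the known result on the primes that we use.

\begin{theorem}[Gowers uniformity of the primes]\label{uniform}
For every integer $s\geq2$ and every $A'>0$,
$$ \|\Lambda-\Lambda^\sharp\|_{U^s[X]}\ll_{s,A'}\log^{-A'}X. $$
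\end{theorem}

\begin{proof}
We indicate how to read this from the literature. Following \cite[Definition 2.1]{tt}, call $\beta$ an exceptional zero if $1-c_0/\log z<\beta<1$ and $L(\beta,\chi)=0$ for a primitive real character $\chi$ of conductor $q<z$, where $c_0$ is a small absolute constant. There is at most one such zero. Put $\tilde\Lambda(n)\coloneqq\Lambda^\sharp(n)(1-\chi(n)n^{\beta-1})$ if it exists, and $\tilde\Lambda\coloneqq\Lambda^\sharp$ otherwise. Leng \cite[Theorem 6]{leng} (see also \cite[Proposition 4.6]{mtw}) proved that
$$ \|\Lambda-\tilde\Lambda\|_{U^s[X]}\ll_s\exp(-\log^cX) $$
for some $c=c(s)>0$. In the exceptional case, Tao and Ter\"av\"ainen \cite[Theorem 2.5]{tt} proved that $\|\tilde\Lambda-\Lambda^\sharp\|_{U^s[X]}\ll_sq^{-c}$, after decreasing $c$ if necessary. Siegel's theorem gives $q^{-\eps}\ll_\eps1-\beta\ll\log^{-1/10}X$ for every $\eps>0$. Take $\eps=c/(10A')$ and use the triangle inequality.
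\end{proof}

Counting patterns in the model is a routine sieve problem.

\begin{proposition}[Patterns in the model]\label{sieve}
Assume the hypotheses of Theorem \ref{quant}, with $N$ sufficiently large, and define $\Lambda^\sharp$ by \eqref{model} with $N\leq X\ll N$. Then $\prod_p\beta_p$ converges, and
$$ \E_{n\in[N]}\E_{\vec m\in[M]^r}1_\Omega(n,\vec m)\prod_{i=1}^k\Lambda^\sharp(n+P_i(\vec m))=\beta_\infty\prod_p\beta_p+O_A(\log^{-A}N). $$
\end{proposition}

The proof is given in Appendix \ref{sieve-app}.

\begin{proof}[Proof of Theorem \ref{quant}]
We may assume that $N$ is large. Choose a natural number $K=O(1)$ such that $n+P_i(\vec m)\leq X\coloneqq KN$ throughout $[N]\times[M]^r$. Write $T(f_1,\dots,f_k)$ for the average in Theorem \ref{gvn}, and put $f\coloneqq\Lambda1_{[X]}$ and $f^\sharp\coloneqq\Lambda^\sharp1_{[X]}$. Then $T(f,\dots,f)$ is the left-hand side of \eqref{asymp}, and $T(f^\sharp,\dots,f^\sharp)$ is the average in Proposition \ref{sieve}. Their difference is a sum of $k$ terms of the form
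$$ T(f^\sharp,\dots,f^\sharp,f-f^\sharp,f,\dots,f). $$

Each function here becomes $1$-bounded on division by a constant multiple of $\log N$. As all the differences $P_i-P_j$ with $i\neq j$ have degree $d$, we may apply Theorem \ref{gvn} with the position of $f-f^\sharp$ labelled first. Take $H\coloneqq\lceil\log^{C(A+k)}N\rceil$, so that $2H^3\leq M$. By Theorem \ref{uniform}, each term is
$$ \ll_{A'}\log^kN\,\Big(\frac1H+H^C\log^{A+d-A'}N\Big)^{1/C}. $$
For $A'$ sufficiently large in terms of $A,d,k$, this is $O_A(\log^{-A}N)$. Proposition \ref{sieve} now gives \eqref{asymp}, and with it Theorem \ref{main}.
\end{proof}

\appendix

\section{Counting patterns in the model}\label{sieve-app}

We prove Proposition \ref{sieve} by Brun's pure sieve (see \cite[Chapter 6]{fi}). Below, $\E$ denotes the average over the box $[N]\times[M]^r$. Put
$$ W\coloneqq\prod_{p<z}p,\qquad\Pi(n,\vec m)\coloneqq\prod_{i=1}^k(n+P_i(\vec m)). $$
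Let $\rho(q)$ be the proportion of points of $(\Z/q\Z)^{r+1}$ at which $\Pi$ vanishes. The function $\rho$ is multiplicative, and $\beta_p=(1-1/p)^{-k}(1-\rho(p))$.

The quantity $p\rho(p)$ is the mean number of distinct residues among $P_1(\vec m),\dots,P_k(\vec m)$ modulo $p$, so $\rho(p)\leq k/p$. For large $p$, each $P_i-P_j$ with $i\neq j$ is a non-zero polynomial modulo $p$, and so vanishes on a proportion at most $d/p$ of $(\Z/p\Z)^r$. Hence $\rho(p)=k/p+O(p^{-2})$ and $\beta_p=1+O(p^{-2})$. The product of the $\beta_p$ therefore converges, and
\begin{equation}\label{tail}
\prod_{p<z}\beta_p=\prod_p\beta_p+O(1/z).
\end{equation}

We next show that for every natural number $q$,
\begin{equation}\label{level}
\E\,1_\Omega1_{q\mid\Pi}=\beta_\infty\rho(q)+O(q/M).
\end{equation}
Tile $\Z^{r+1}$ by cubes of side $q$. In each cube, the points with $q\mid\Pi$ have density exactly $\rho(q)$. The cubes that are not contained in the box cover a proportion $O(q/M)$ of it. If a cube inside the box meets both $\Omega$ and its complement, then some $n+P_i(\vec m)$ takes both positive and non-positive values on it, and so is $O(qM^{d-1})$ throughout the cube. For each $\vec m$ this allows only $O(qM^{d-1})=O(qN/M)$ values of $n$. Thus $\Omega$ is a union of cubes up to a proportion $O(q/M)$ of the box, which proves \eqref{level}.

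Let $\nu(q)$ be the number of prime factors of $q$, and put $J\coloneqq\lceil\log^{1/2}N\rceil$. The Bonferroni inequalities give the pointwise bound
$$ \Big|1_{(\Pi,W)=1}-\sum_{q\mid W,\ \nu(q)<J}\mu(q)1_{q\mid\Pi}\Big|\leq\sum_{q\mid W,\ \nu(q)=J}1_{q\mid\Pi}, $$
where $\mu$ is the M\"obius function. Every $q$ here is at most $z^J$. Average this bound once against $1_\Omega$, using \eqref{level}, and once over $(\Z/W\Z)^{r+1}$. Comparing the results, we obtain
$$ \E\,1_\Omega1_{(\Pi,W)=1}=\beta_\infty\prod_{p<z}(1-\rho(p))+O\Big(\sum_{q\mid W,\ \nu(q)=J}\rho(q)+\frac{z^{2J}}M\Big). $$
For large $N$, the sum in the error term is at most
$$ \frac1{J!}\Big(\sum_{p<z}\frac kp\Big)^J\leq\Big(\frac{O(\log\log N)}J\Big)^J\leq\exp(-J). $$
We also have $z^{2J}/M\leq\exp(-J)$, because $z^{2J}=\exp(O(\log^{3/5}N))$ and $M\geq N^{1/(2d)}$. Multiplying through by $\prod_{p<z}(1-1/p)^{-k}\ll\log^kN$ gives
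$$ \E\,1_\Omega\prod_{i=1}^k\Lambda^\sharp(n+P_i(\vec m))=\beta_\infty\prod_{p<z}\beta_p+O(\exp(-J)\log^kN). $$
Together with \eqref{tail}, this proves Proposition \ref{sieve}. \qed

\end{document}
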